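\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CA}{$C^*$-algebra}

\title{Distance between unitary orbits of normal elements\\
and embeddings of ${\rm II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an infinite dimensional unital separable simple \CA\ with real rank
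zero, stable rank one, weakly unperforated $K_0$-group and a unique quasitrace,
which is a trace. Let $M$ be the ${\rm II}_1$ factor generated by $A$. For normal
elements $x,y\in A$ with convex spectra we show that
$$
\dist(\U(x),\U(y))=d_M(\mu_x,\mu_y),
$$
where $d_M$ is a function of the two spectral measures which depends only on $M$.
We then determine exactly how it depends on $M$. For two factors $M$ and $N$, one
has $d_{M_n(M)}\le d_{M_n(N)}$ for all $n$, on measures with support the closed
unit disk, if and only if $N$ has a Jordan embedding into the ultrapower of $M$.
In particular, the distances between unitary orbits of normal elements detect
whether a given factor is Connes embeddable, and they are not determined by
$K$-theory, traces and the Cuntz semigroup.
\end{abstract}

\section{Introduction}

Let $x$ and $y$ be two self-adjoint matrices. By Weyl's inequality, the distance
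between their unitary orbits is the optimal matching distance between their
eigenvalues. The Weyl problem asks what replaces this formula for normal elements,
in matrix algebras and in other operator algebras. We recall only the part of its
history that we need.

For a normal element $x$ of a unital \CA\ $A$, let $\U(x)$ be the norm closure of
its unitary orbit. For normal matrices, $\dist(\U(x),\U(y))$ is equivalent to the
matching distance, with constants independent of the size (\cite{BDM}, \cite{Dv}),
but the two are not equal (\cite{Ho}). Hiai and Nakamura \cite{HN} studied the
problem in factors. Hu and Lin \cite{HL} defined a matching distance $D_c$ by means
of the Cuntz semigroup and proved that
\begin{equation}\label{In1}
C\cdot D_c(x,y)\le \dist(\U(x),\U(y))\le D_c(x,y)
\end{equation}
in unital simple AF-algebras. They also obtained upper bounds in all unital
separable simple \CA s with real rank zero, stable rank one and weakly unperforated
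$K_0$-group. Further estimates, and equalities for special spectra, can be found in
\cite{EL} and \cite{JSV}. All these results compare the distance with a quantity
made from spectral measures, $K$-theory or the Cuntz semigroup. They leave open
what the distance itself is a function of. That is the question studied here.

Let $M$ be a ${\rm II}_1$ factor, and let $\mu$ and $\nu$ be compactly supported
probability measures on $\C$. Put
$$
d_M(\mu,\nu)=\inf\{\|a-b\|: a,b\in M \text{ normal, with distributions }\mu,\nu\}.
$$
Suppose that $A$ is in the class considered by Hu and Lin, has a unique trace, and
generates $M$ in the tracial representation. We first show that
\begin{equation}\label{In2}
\dist(\U(x),\U(y))=d_M(\mu_x,\mu_y)
\end{equation}
whenever $x,y\in A$ are normal with convex spectra (see \ref{Tconvex} below). No
nuclearity is assumed. So the question becomes how $d_M$ depends on $M$.

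One might expect that it does not. For measures on the line there is no dependence,
by Weyl's formula. There is none for the distance in the trace $2$-norm (see
\cite{Ja}). Horn's inequalities for sums of self-adjoint elements also hold in
every finite factor (\cite{BCDLT}). Our main result (see \ref{MT} below) says that
for normal elements in the operator norm the dependence is as strong as it could be.
If $M$ and $N$ are ${\rm II}_1$ factors with separable preduals, then
\begin{equation}\label{In3}
d_{M_n(M)}\le d_{M_n(N)}\ \text{ for all } n
\quad\Longleftrightarrow\quad
N \text{ has a Jordan embedding into } M^\omega .
\end{equation}
Here the inequality is tested on measures whose support is the closed unit disk.
When $M$ is McDuff, the right side says that $N$ or its opposite embeds into
$M^\omega$. Thus the distance functions and the class of factors which Jordan embed
into $M^\omega$ determine each other.

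In particular, $N$ is Connes embeddable if and only if its distance functions are
those of the hyperfinite factor (see \ref{CCEP}). There are factors which are not
embeddable (\cite{JNVWY}). We deduce that there is an inclusion $B\subset A$ in the
class of Hu and Lin which preserves $K$-theory, traces and the Cuntz semigroup, and
which strictly decreases the distance between the orbits of two normal matrices
(see \ref{Tsame}). So no formula in those invariants can turn (\ref{In1}) into an
equality throughout that class.

The closest earlier results known to us are the following. Kirchberg \cite{Ki}
showed that embeddability is decided by the second moments of arbitrarily many
unitaries (see also \cite{DJ}). The last step of our proof is his Jordan
homomorphism argument. Collins and Dykema \cite{CD} reduced the embedding problem
to a Horn problem with matrix coefficients. Marcoux, Sarkowicz and Zhang \cite{MSZ}
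showed that matrix amplification can change the distance between unitary orbits of
general matrices. In (\ref{In3}) there are only two operators, both normal, and the
only data are two measures on the plane. The main work is to recover from these
data the second moments of any finite family of projections.

The paper is arranged as follows. Section 2 fixes notation. In Section 3 we prove
(\ref{In2}). In Section 4 we show that the distance functions decide whether
certain operator inequalities can be solved. In Section 5 we use these inequalities
and rank one perturbations to recover second moments of projections. Section 6
contains the proof of (\ref{In3}). In Section 7 we return to simple \CA s.

\section{Preliminaries}

\begin{df}\label{Dnot}
A \emph{factor} always means a ${\rm II}_1$ factor, and $\tau$ is its tracial
state. We fix a free ultrafilter $\omega$ on $\mathbb{N}$. Ultraproducts are tracial
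ultraproducts along $\omega$, and $M^\omega$ is the ultrapower of $M$. The
hyperfinite factor is denoted by $\mathcal R$, and the closed unit disk by $\D$.

On $M_n(M)$ we also use the trace $\Tr=n\tau$. The \emph{rank} of an element is the
value of $\Tr$ on its support projection. The \emph{distribution} of a normal
element, or of a commuting pair of self-adjoint elements, is its spectral measure
with respect to $\tau$. We write $\mu_x$ for the distribution of $x$. A distribution
is \emph{rational} if it has finite support and rational weights.
\end{df}

\begin{rem}\label{Rfacts}
We use the following standard facts about a factor.

(a) Commuting pairs with the same finitely supported distribution are unitarily
equivalent. Normal elements with the same distribution are approximately unitarily
equivalent. Hence $\dist(\U(x),\U(y))=d_M(\mu_x,\mu_y)$ for normal $x,y\in M$.

(b) Left invertible elements are invertible, and $a^*a$ is unitarily equivalent to
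$aa^*$.

(c) For projections $p,q$ one has $\tau(p\wedge q)\ge\tau(p)+\tau(q)-1$.

(d) If $\tau(p)=\tau(q)$ and $\|(1-q)p\|<1$, then $\|p-q\|=\|(1-q)p\|$, and
$q=upu^*$ for a unitary $u$ with $\|u-1\|\le 2\|p-q\|$.
\end{rem}

\begin{df}\label{Dclass}
Denote by $\CC$ the class of infinite dimensional unital separable simple \CA s $A$
with real rank zero, stable rank one and weakly unperforated $K_0(A)$, which have
exactly one normalized quasitrace $\tau$, this quasitrace being a trace. For
$A\in\CC$, the algebra $\pi_\tau(A)''$ is a factor with separable predual.
\end{df}

\begin{lem}\label{Lsep}
Every countable subset of a factor $M$ lies in a unital $C^*$-subalgebra $A\in\CC$
such that $K_1(A)=0$ and $\tau$ identifies the ordered group $K_0(A)$ with a
subgroup of $\R$ containing $\mathbb Q$.
\end{lem}

\begin{proof}
As a \CA, $M$ is simple, has real rank zero and stable rank one, and has trivial
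$K_1$. It contains unital copies of all matrix algebras, and projections over $M$
are compared by $\tau$. These properties are separably inheritable (see II.8.5 of
\cite{Bl}), so some separable unital subalgebra $A$ containing the given set has
all of them. Then $K_0(A)$ is as stated and has only one state. In real rank zero a
quasitrace is determined by its values on projections. So $A\in\CC$.
\end{proof}

\begin{df}\label{DJordan}
A \emph{Jordan embedding} of a factor $N$ into a factor $P$ is a unital linear
$*$-preserving map $\Phi:N\to P$ such that $\Phi(a^2)=\Phi(a)^2$ for all $a\in N$.
By Theorem 3.3 of \cite{St}, there is then a projection $e\in P$ commuting with
$\Phi(N)$ such that $e\Phi$ is a $*$-homomorphism and $(1-e)\Phi$ is a
$*$-anti-homomorphism.
\end{df}

\section{Distance between unitary orbits of normal elements with convex spectra}

The following lemma uses Voiculescu's device of contracting along a quasicentral
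approximate unit (\cite{Vo}).

\begin{lem}\label{Llift}
Let $A\in\CC$ and $M=\pi_\tau(A)''$, or let $A=M$ be a factor. Let
$a,b\in M^\omega$ be normal, with spectra contained in compact convex sets $X$ and
$Y$. Then there are normal elements $x_k,y_k\in A$, with spectra contained in $X$
and $Y$, such that $\mu_{x_k}\to\mu_a$ and $\mu_{y_k}\to\mu_b$ weakly and
$$
\limsup_{k\to\infty}\|x_k-y_k\|\le\|a-b\|.
$$
If $A=M$ and $X=Y$, one may require that $\mu_{x_k}$ and $\mu_{y_k}$ have support
$X$.
\end{lem}

\begin{proof}
By Kaplansky's density theorem, $\ell^\infty(A)\to M^\omega$ is surjective. Let $J$
be its kernel. Choose lifts $\tilde a,\tilde b$ of $a,b$ with
$\|\tilde a-\tilde b\|=\|a-b\|$. Let $e$ run through a quasicentral approximate
unit of $J$, and put
$$
x=(1-e)^{1/2}\tilde a(1-e)^{1/2}+\tau(a)e,\qquad
y=(1-e)^{1/2}\tilde b(1-e)^{1/2}+\tau(b)e .
$$
These are again lifts of $a$ and $b$. The element $x-y$ is the image of
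$(\tilde a-\tilde b)\oplus\tau(a-b)$ under a unital completely positive map. So
$\|x-y\|\le\|a-b\|$. Since $[\tilde a,\tilde a^*]\in J$, we have $\|[x,x^*]\|\to0$
along the approximate unit.

Suppose that $X$ lies in the half-plane $\operatorname{Re}(\theta z)\le h$. Then
$j=(\operatorname{Re}(\theta\tilde a)-h)_+$ is in $J$. Since $\tau(a)\in X$,
$$
\operatorname{Re}(\theta x)\le h+(1-e)^{1/2}j(1-e)^{1/2},
$$
and the last term tends to zero. The same statements hold for $y$ and $Y$.

Let $\delta>0$, and use finitely many such half-planes. For a suitable $e$ and a
suitable coordinate $i$, the elements $x(i),y(i)\in A$ have self-commutators of norm
less than $\delta$, and numerical ranges within $\delta$ of $X$ and $Y$. Moreover,
any prescribed finite set of their $*$-moments is within $\delta$ of those of $a$
and $b$. By the theorem of Friis and R\o rdam \cite{FR}, a bounded element with
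small self-commutator in a \CA\ of stable rank one is close to a normal element,
uniformly in the algebra. Replace $x(i)$ and $y(i)$ by such normal elements, and
apply the nearest point maps onto $X$ and $Y$ by functional calculus. Letting
$\delta\to0$ gives the first assertion.

For the second, choose non-zero projections $p(i)\in M$ with $\tau(p(i))\to0$. Then
$p\in J$, so $[p,x]$ and $[p,y]$ tend to zero along the approximate unit. Carry out
the last step with the compressions of $x(i)$ and $y(i)$ to $1-p(i)$. Then add to
both results the same normal element of $p(i)Mp(i)$, chosen with distribution of
support $X$.
\end{proof}

\begin{thm}\label{Tconvex}
Let $A\in\CC$ and $M=\pi_\tau(A)''$. If $x,y\in A$ are normal elements with convex
spectra, then
$$
\dist(\U(x),\U(y))=d_M(\mu_x,\mu_y)=d_{M^\omega}(\mu_x,\mu_y).
$$
\end{thm}

\begin{proof}
Each term is at least as large as the next. Let $a,b\in M^\omega$ be normal with
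distributions $\mu_x,\mu_y$. Their spectra are $X={\rm sp}(x)$ and $Y={\rm sp}(y)$.
Take $x_k,y_k$ from \ref{Llift}.

We use Theorem 5.6 of \cite{HL}. It says that, given $x$ and $\ep>0$, a normal
element $x'\in A$ with spectrum in $X$ is within $\ep$ of a unitary conjugate of $x$
under two conditions. The two homomorphisms $C(X)\to A$ must agree on a certain
finite subset of $K_*(C(X))$, and their traces must be sufficiently close on a
certain finite subset of $C(X)$. The first condition is automatic, because $X$ is
contractible. Hence $\dist(\U(x_k),\U(x))\to0$, and likewise for $y$. It follows
that $\dist(\U(x),\U(y))\le\|a-b\|$.
\end{proof}

\begin{cor}\label{Cconvex}
If $M$ is a factor with separable predual and $\mu,\nu$ have compact convex
supports, then $d_M(\mu,\nu)=d_{M^\omega}(\mu,\nu)$.
\end{cor}

\begin{proof}
By \ref{Lsep} there is a weakly dense subalgebra $A\in\CC$ of $M$ which contains
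normal elements with distributions $\mu$ and $\nu$. Apply \ref{Tconvex}.
\end{proof}

\section{Operator inequalities determined by the distance}

\begin{df}\label{Dstar}
In this section and the next, $M$ and $N$ are two fixed factors. The \emph{Gram
matrix} of projections $p_1,\dots,p_r$ is $(\tau(p_kp_l))_{k,l}$. Let $\FF$ be the
class of factors $P$ such that every Gram matrix of projections in $P$ is a limit of
Gram matrices of projections in $M$. This class contains $M$. It is closed under
ultraproducts, since projections lift. In both sections we assume the following.
\begin{itemize}
\item[($*$)] If $x,y\in M_n(N)$ are normal, have rational distributions and satisfy
$\|x-y\|\le1$, then there are $P\in\FF$ and normal $x',y'\in M_n(P)$ with the same
distributions such that $\|x'-y'\|\le1$.
\end{itemize}
\end{df}

\begin{df}\label{Ddatum}
A \emph{datum} of size $n$ consists of two rational distributions $\alpha,\beta$ on
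$\R^2$, a rational distribution $\gamma$ on $\R$, and an integer $m\ge0$. A
\emph{solution} over a factor $P$ consists of self-adjoint elements
$S,H,T,K,F,Z\in M_n(P)$ with the following properties. The pairs $(S,H)$ and $(T,K)$
are commuting pairs with distributions $\alpha$ and $\beta$, the element $F$ has
distribution $\gamma$, the element $Z$ is positive of rank at most $m$, and
\begin{equation}\label{Eineq}
H+K+F\ge (S-T+Z)^2 .
\end{equation}
We write $F=0$ for the case $\gamma=\delta_0$. A datum \emph{transfers} if it has no
solution over $N$, or has a solution over some $P\in\FF$. By moving a constant from
$H$ to $F$, we may always assume that $F\ge0$.
\end{df}

We will show that every datum transfers. The next three proofs have the same
pattern. From a solution over $N$ we build a sequence of instances of a problem
already treated, and solve them over $N$. We then get solutions over factors in
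$\FF$. From those we extract uniformly bounded approximate solutions of the original
datum, which give an exact solution in the ultraproduct. All $O$ and $o$ terms are
in operator norm. They do not depend on the factor in $\FF$ or on the solution over
it.

\begin{lem}\label{L1}
Every datum with $F=0$ and $m=0$ transfers.
\end{lem}

\begin{proof}
For commuting pairs $(S,H)$ and $(T,K)$ with distributions $\alpha$ and $\beta$, and
for $\ep>0$, consider the normal elements
$$
x=i\ep S+\tfrac12\ep^2(H+\ep^{1/2}),\qquad y=1+i\ep T-\tfrac12\ep^2K .
$$
Then
\begin{equation}\label{Epar}
(y-x)^*(y-x)=1+\ep^2\big((S-T)^2-H-K-\ep^{1/2}\big)+O(\ep^3).
\end{equation}
A solution over $N$ therefore gives $\|x-y\|\le1$ for small $\ep$. Take $x',y'$ from
($*$). Their real and imaginary parts show that they have the same form, for some
pairs $(S',H')$ and $(T',K')$ with distributions $\alpha$ and $\beta$. By
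(\ref{Epar}), $(S'-T')^2\le H'+K'+O(\ep^{1/2})$. Let $\ep\to0$.
\end{proof}

\begin{lem}\label{L2}
If every datum with $m=0$ transfers, then every datum transfers. The same
implication holds within the class of data with $F=0$.
\end{lem}

\begin{proof}
Take a solution over $N$ of a datum of size $n$, with $m\ge1$ and $F\ge0$. We work in
size $n+m+m$, with diagonal block projections $E_0,E_1,E_2$. Since $Z$ has rank at
most $m$, we can write $Z=2y^*y$ with $y=E_1yE_0$. Let $\La$ be large, and put
$\ep=\La^{-1/4}$ and $U=\exp(\La^{-1/2}(y-y^*))$. Let $R_\theta$ be the scalar
rotation of the last two blocks through the angle $\theta$. For $\Gamma>0$ define
\begin{align*}
(\tilde S,\tilde H)&=U\big(S\oplus\La\oplus0,\ (H+\ep)\oplus0\oplus\Gamma\big)U^*,\\
(\tilde T,\tilde K)&=R_\theta U^*\big(T\oplus(-\La)\oplus0,\
K\oplus0\oplus\Gamma\big)UR_\theta^*,\\
\tilde F&=F\oplus0\oplus0 .
\end{align*}
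Then
$$
\tilde H+\tilde K+\tilde F-(\tilde S-\tilde T)^2
=Y_\theta+\Gamma\,(E_2+R_\theta E_2R_\theta^*),
$$
where $Y_\theta$ is continuous in $\theta$ and independent of $\Gamma$. Expanding the
exponential gives
$$
\La(UE_1U^*+U^*E_1U)=2\La E_1+2y^*y-2yy^*+O(\La^{-1}).
$$
So, at $\theta=0$, we have $(\tilde S-\tilde T)E_0=(S-T+Z)E_0+O(\La^{-1/2})$. By
(\ref{Eineq}), $E_0Y_0E_0\ge(\ep/2)E_0$ for large $\La$. Fix a small $\theta\ne0$
with $E_0Y_\theta E_0\ge(\ep/4)E_0$. The positive element
$E_2+R_\theta E_2R_\theta^*$ vanishes on $E_0$ and is invertible on $1-E_0$. Hence,
for a sufficiently large $\Gamma=\Gamma(\La)$,
\begin{equation}\label{E2a}
\tilde H+\tilde K+\tilde F\ge(\tilde S-\tilde T)^2 .
\end{equation}
This solves over $N$ a datum with $m=0$. If $F=0$, then $\tilde F=0$.

By hypothesis, (\ref{E2a}) has a solution with the same distributions over some
$P\in\FF$. We reuse the letters for it. By \ref{Rfacts}(a) we can write
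\begin{align*}
\tilde S&=VSV^*+\La P_1, & \tilde H&=V(H+\ep)V^*+\Gamma P_2,\\
\tilde T&=WTW^*-\La Q_1, & \tilde K&=WKW^*+\Gamma Q_2,
\end{align*}
and $\tilde F=LFL^*$. Here $(S,H)$, $(T,K)$ and $F$ are in $M_n(P)$ and have the
original distributions. The elements $V,W,L$ are $(n+2m)\times n$ isometries. The
projections $P_i,Q_i$ have rank $m$, and $VV^*+P_1+P_2=WW^*+Q_1+Q_2=1$.

By \ref{Rfacts}(c), there is an $(n+2m)\times n$ isometry $J$ with $P_2J=Q_2J=0$.
Compression by $J$ removes $\Gamma$ from (\ref{E2a}). So $(\tilde S-\tilde T)J=O(1)$,
and therefore
$$
(P_1+Q_1)J=O(\La^{-1}).
$$
Multiplying by $J^*$ shows that $P_1J$ and $Q_1J$ are $O(\La^{-1/2})$. It follows that
$V^*J$ and $W^*J$ are within $o(1)$ of unitaries $v,w\in M_n(P)$. It also follows that
$J^*Q_1J=J^*P_1J+O(\La^{-3/2})$. Put $Z=2\La J^*P_1J$. This element is positive, has
rank at most $m$, and is $O(1)$. We have
$$
J^*(\tilde S-\tilde T)J=v^*Sv-w^*Tw+Z+o(1).
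$$
With $c=J^*L$, the element $J^*\tilde FJ=cFc^*$ is unitarily equivalent to
$F^{1/2}c^*cF^{1/2}\le F$. So $J^*\tilde FJ\le u^*Fu$ for some unitary $u$. Finally,
$(J^*DJ)^2\le J^*D^2J$ for any self-adjoint $D$. Thus (\ref{E2a}) gives
$$
v^*Hv+w^*Kw+u^*Fu\ge(v^*Sv-w^*Tw+Z)^2-o(1).
$$
Let $\La\to\infty$.
\end{proof}

\begin{lem}\label{L3}
If every datum with $F=0$ transfers, then every datum with $m=0$ transfers.
\end{lem}

\begin{proof}
Let $\La$ be real and write $\tilde D=\tilde S-\tilde T$. The inequality
\begin{equation}\label{E3a}
X:=\tilde H+\tilde K+2\La Z-(\tilde D+Z)^2\ge0
\end{equation}
is (\ref{Eineq}) with $F=0$ for the two pairs
$$
(\tilde S-\La,\ \tilde H-2\La\tilde S+\La^2)\quad\text{and}\quad
(\tilde T,\ \tilde K+2\La\tilde T).
$$
This change of variables is invertible. So, by hypothesis, solutions of (\ref{E3a})
with given rational distributions and a given bound for the rank of $Z$ pass from
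$N$ to $\FF$.

Suppose that $H+K+F\ge D^2$ in $M_n(N)$, where $D=S-T$ and $F\ge0$. We work in size
$n+n$, with block projections $E_0,E_1$. For $a=E_1aE_0$ put $U_a=\exp(a^*-a)$. Then
\begin{equation}\label{E3b}
U_aE_1U_a^*=E_1+a+a^*+a^*a-aa^*+O(\|a\|^3).
\end{equation}
Let $y=E_1yE_0$ be the matrix whose only non-zero block is $(F/2)^{1/2}$. Regard
$S,T,D$ as elements of the corner $E_0$, and put
$$
c=y(T-D),\qquad a=\La^{-1}y+\La^{-2}c,\qquad b=-\La^{-1}y,\qquad \ep=\La^{-1/2}.
$$
Define $\Pi=U_bE_1U_b^*$, $Z=\La\Pi$, and
\begin{equation}\label{E3c}
\begin{split}
(\tilde S,\tilde H)&=\big(S\oplus0,\ (H+\ep)\oplus(F+\ep-2\La^2)\big),\\
(\tilde T,\tilde K)&=U_a\big(T\oplus0,\ K\oplus\La^2\big)U_a^* .
\end{split}
\end{equation}
Then $Z$ has rank $n$, and
$X=\tilde H+\tilde K+\La^2\Pi-\La(\tilde D\Pi+\Pi\tilde D)-\tilde D^2$. We have
$\tilde D=D+\La^{-1}(yT+Ty^*)+O(\La^{-2})$. Together with (\ref{E3b}), this gives
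\begin{align*}
\La(\tilde D\Pi+\Pi\tilde D)&=c+c^*+O(\La^{-1}),\\
\La^2(U_aE_1U_a^*+\Pi-2E_1)&=c+c^*+2y^*y-2yy^*+O(\La^{-1}).
\end{align*}
Therefore $X=(H+K+F-D^2+\ep)\oplus\ep+O(\La^{-1})$, which is positive for large $\La$.

Now take a solution of (\ref{E3a}) over $P\in\FF$, with the distributions in
(\ref{E3c}) and with $Z\ge0$ of rank at most $n$. We again reuse the letters. After a
conjugation, $(\tilde S,\tilde H)$ has the form (\ref{E3c}), where now
$S,H,F\in M_n(P)$. Also $\tilde K=K_0+\La^2Q_1$, where $Q_1$ is a projection of rank
$n$, and $(\tilde T,K_0)$ is a pair with distribution $\beta$ in the corner
$Q_0=1-Q_1$. Choose a projection $\Pi$ of rank $n$ with $\Pi Z=Z$.

Put $R=\tilde D+Z-\La$, so that $X=\tilde H+\tilde K+\La^2-2\La\tilde D-R^2$.
Compressing by $E_1$, we obtain
$$
(\La^2-C\La)E_1Q_0E_1+E_1R^2E_1\le F+\ep
$$
for a constant $C$. Thus $Q_0E_1=O(\La^{-1})$ and
$\tilde DE_1=-\tilde TQ_0E_1=O(\La^{-1})$. Also
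$(Z-\La)E_1=RE_1+O(\La^{-1})$ is bounded. Since $(Z-\La)^2\ge\La^2(1-\Pi)$,
\begin{equation}\label{E3d}
\La^2E_1\big(Q_0+(1-\Pi)\big)E_1\le F+o(1).
\end{equation}
By \ref{Rfacts}(d), both $Q_1-E_1$ and $\Pi-E_1$ are $O(\La^{-1})$.

Put $\zeta=Z-\La\Pi=\Pi(Z-\La)$. Then $\zeta E_1=O(1)$ and
$\|\zeta E_0\|\le\|\zeta\|\,\|\Pi E_0\|$. Hence $\zeta=O(1)$ and
$\zeta E_0=O(\La^{-1})$. In this notation,
\begin{equation}\label{E3e}
X=\tilde H+\tilde K+\La^2\Pi-\La(\tilde D\Pi+\Pi\tilde D)-(\tilde D+\zeta)^2 .
\end{equation}
As $\tilde D\Pi=O(\La^{-1})$, it follows that $X=\La^2(Q_1+\Pi-2E_1)+O(1)$.

Consider the bounded elements $f=\La E_1Q_1E_0$ and $g=\La E_1\Pi E_0$. Since $Q_1$
is a projection within $O(\La^{-1})$ of $E_1$,
$$
\La^2E_0Q_1E_0=f^*f+o(1),\qquad \La^2E_1Q_0E_1=ff^*+o(1).
$$
The same relations hold for $\Pi$ and $g$. So the two diagonal blocks of $X$ are
bounded. Since $X\ge0$, its off-diagonal block is bounded too. This means that
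$\La(f+g)=O(1)$, so $g=-f+o(1)$. Now (\ref{E3d}) reads
$$
2ff^*\le F+o(1).
$$
Conjugate $(\tilde T,K_0)$ into the corner $E_0$ by a unitary within $o(1)$ of $1$,
and call the result $(T,K)$. Note that $\La E_0\tilde D\Pi E_0=O(\La^{-1})$.
Compressing (\ref{E3e}) by $E_0$ therefore gives
$$
H+K+2f^*f\ge(S-T)^2-o(1).
$$
Regard $f$ as an element of $M_n(P)$. By \ref{Rfacts}(b), $2f^*f\le u^*Fu+o(1)$ for
some unitary $u$. Let $\La\to\infty$.
\end{proof}

\begin{thm}\label{Ttwo}
Assume {\rm($*$)}. Let $(S,H)$ and $(T,K)$ be commuting pairs of self-adjoint
elements of $M_n(N)$ with rational distributions. Suppose that $T-S$ is positive of
rank at most $m$. Then there are $P\in\FF$ and commuting pairs $(S',H')$ and
$(T',K')$ in $M_n(P)$, with the same distributions, such that

{\rm (1)} $T'-S'$ is positive of rank at most $m$;

{\rm (2)} $H'+K'$ has the same distribution as $H+K$.
\end{thm}

\begin{proof}
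Applying \ref{L1}, \ref{L2}, \ref{L3} and then \ref{L2} again, we see that every datum
transfers. Put $F=-(H+K)$. Choose a bounded sequence $F_k\ge F$ with rational
distributions such that $\tau(F_k-F)\to0$. For this one can use step functions in a
diffuse abelian subalgebra containing $F$.

The elements $S$, $H/k$, $T$, $K/k$, $F_k/k$ and $Z=T-S$ satisfy (\ref{Eineq}). So over
some factor in $\FF$ there are elements with the same distributions such that
$$
H'+K'+F_k'\ge k\,(S'-T'+Z')^2,
$$
where $Z'\ge0$ has rank at most $m$. Hence $\|S'-T'+Z'\|\to0$. The left side is
positive and its trace is $\tau(F_k-F)$. In the ultraproduct, therefore, $T'-S'=Z'$
and $H'+K'=-F'$, where $F'$ has the distribution of $F$.
\end{proof}

\section{Rank one perturbations and second moments}

Condition (1) of \ref{Ttwo} will be used to fix the relative position of $S'$ and
$T'$. Condition (2) then carries information about elements of $P$ itself.

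\begin{df}\label{Dinter}
Let $s_1<t_1<s_2<t_2<\dots<s_n<t_n$. Define $c_1,\dots,c_n$ by
$$
1-\sum_{i}\frac{c_i}{z-s_i}=\prod_{i}\frac{z-t_i}{z-s_i}.
$$
The interlacing implies that $c_i>0$. Let $w$ be the column vector $(c_i^{1/2})_i$,
and put $S_0=\diag(s_i)$ and $T_0=S_0+ww^*$. The eigenvalues of $T_0$ are the $t_j$,
with eigenvectors $(t_j-S_0)^{-1}w$. So its spectral projections $q_j$ have entries
\begin{equation}\label{Eq}
(q_j)_{ii'}=\frac{d_j\,(c_ic_{i'})^{1/2}}{(t_j-s_i)(t_j-s_{i'})},\qquad d_j>0 .
\end{equation}
We regard these scalar matrices as elements of $M_n(P)$ for any factor $P$.
\end{df}

The next lemma is the classical secular equation, with operator coefficients.

\begin{lem}\label{Lrigid}
Suppose that $S,T\in M_n(P)$ have the same distributions as $S_0,T_0$, and that $T-S$
is positive of rank at most $1$. Then one unitary conjugates $(S,T)$ to $(S_0,T_0)$.
\end{lem}

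\begin{proof}
We may assume that $S=S_0$ and $T=S+VV^*$, where $V=(V_i)_i$ is a column over $P$. The
eigenspace of $T$ for $t_j$ has rank $1$, so it is the range of an isometric column
$\Xi$. Put $\xi=V^*\Xi\in P$. Then $\Xi=(t_j-S)^{-1}V\xi$. So $\xi$ is left invertible,
hence invertible. Applying $V^*$ and cancelling $\xi$, we get
$$
\sum_i\frac{V_i^*V_i}{t_j-s_i}=1,\qquad j=1,\dots,n .
$$
The Cauchy matrix $(1/(t_j-s_i))$ is invertible, and the scalars $c_i$ solve this
system. Therefore $V_i=c_i^{1/2}u_i$ with $u_i$ unitary. Conjugate by $\diag(u_i^*)$.
\end{proof}

\begin{thm}\label{TGram}
Assume {\rm($*$)}. Let $p_1,\dots,p_r\in N$ be projections with rational traces. Then
their Gram matrix is a limit of Gram matrices of projections in $M$.
\end{thm}

\begin{proof}
Fix distinct real numbers $\sigma_1,\dots,\sigma_r$. For a real symmetric $r\times r$
matrix $G$ with zero diagonal, put
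$$
\Psi_G(t,t')=\sum_{k,l}
\frac{G_{kl}}{(t-\sigma_k)(t-\sigma_l)(t'-\sigma_k)(t'-\sigma_l)} .
$$
For $k\ne l$, the limit of $(t-\sigma_k)(t'-\sigma_l)\Psi_G(t,t')$ at
$(\sigma_k,\sigma_l)$ is $-2G_{kl}/(\sigma_k-\sigma_l)^2$. So $\Psi_G=0$ only if $G=0$.

The $\Psi_G$ form a finite dimensional space of rational functions. Hence there is a
finite set $\mathcal T_1\subset\R$ such that $\Psi_G(t,t)$ vanishes identically if it
vanishes on $\mathcal T_1$. There is also a finite set $\mathcal T_2\subset\R^2$ such
that $G=0$ if $\Psi_G$ vanishes on $\mathcal T_2$. We choose these points one at a
time, each from a dense open set. So we can arrange that the $\sigma_k$, the points of
$\mathcal T_1$, and all coordinates of points of $\mathcal T_2$ are distinct.

By inserting further points, we obtain sequences $(s_i)$ and $(t_j)$ as in
\ref{Dinter} such that every $\sigma_k$ is some $s_{i(k)}$, and all the other chosen
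numbers are among the $t_j$. Partition $\{1,\dots,n\}$ into the pairs $\{j,j'\}$ with
$(t_j,t_{j'})\in\mathcal T_2$, and singletons. For each class $I$ put
$q_I=\sum_{j\in I}q_j$, and choose distinct real numbers $\kappa_I$. Define
$$
K=\sum_I\kappa_Iq_I,\qquad H=\diag(h_i)\in M_n(N),
$$
where $h_{i(k)}=p_k$ and the remaining $h_i$ are zero.

For $\eta>0$, apply \ref{Ttwo} with $m=1$ to $(S_0,\eta H)$ and $(T_0,K)$. Write the
resulting pairs as $(S',\eta H')$ and $(T',K')$. By \ref{Lrigid} we may assume that
$S'=S_0$ and $T'=T_0$. Since $K$ is a function of $T_0$, the joint distribution forces
$K'=K$. Since $H'$ commutes with $S_0$, it is diagonal. By the joint distribution
again, its entries are projections $p_k'$ with $\tau(p'_k)=\tau(p_k)$ in the places
$i(k)$, and zero elsewhere. Finally, $K+\eta H'$ and $K+\eta H$ have the same
distribution.

For a polynomial $\varphi$, let $\varphi'[\cdot,\cdot]$ be the divided difference of
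its derivative. By checking on monomials, one sees that
\begin{align*}
\Tr\varphi(K+\eta H)={}&\Tr\varphi(K)+\eta\Tr(\varphi'(K)H)\\
&+\frac{\eta^2}{2}\sum_{I,I'}\varphi'[\kappa_I,\kappa_{I'}]\Tr(q_IHq_{I'}H)+O(\eta^3),
\end{align*}
and similarly for $H'$. Fix $I$. Choose $\varphi$ so that $\varphi$ and $\varphi'$
vanish at every $\kappa_{I'}$, while $\varphi''$ equals $2$ at $\kappa_I$ and $0$ at the
others. This gives $\Tr(q_IH'q_IH')=\Tr(q_IHq_IH)+O(\eta)$. Let $\eta\to0$ and pass to
the ultraproduct. We obtain projections $p_k'$ in a factor $P\in\FF$ such that
$\tau(p_k')=\tau(p_k)$ and
\begin{equation}\label{Emom}
\sum_{k,l}\big((q_I)_{i(k)i(l)}\big)^2\big(\tau(p_k'p_l')-\tau(p_kp_l)\big)=0
\quad\text{for all } I .
\end{equation}

Put $G_{kl}=c_{i(k)}c_{i(l)}(\tau(p_k'p_l')-\tau(p_kp_l))$. This matrix is real and
symmetric, with zero diagonal. For $I=\{j\}$, (\ref{Eq}) and (\ref{Emom}) give
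$\Psi_G(t_j,t_j)=0$. By the choice of $\mathcal T_1$, $\Psi_G(t,t)$ vanishes
identically. For $I=\{j,j'\}$ they give
$$
d_j^2\Psi_G(t_j,t_j)+d_{j'}^2\Psi_G(t_{j'},t_{j'})+2d_jd_{j'}\Psi_G(t_j,t_{j'})=0 .
$$
So $\Psi_G$ vanishes on $\mathcal T_2$, and $G=0$. Thus the $p_k$ and the $p_k'$ have
the same Gram matrix. Since $P\in\FF$, the theorem follows.
\end{proof}

\section{Distance between unitary orbits and embeddings of factors}

\begin{thm}\label{MT}
Let $M$ and $N$ be ${\rm II}_1$ factors with separable preduals. The following are
equivalent.

{\rm (1)} There is a Jordan embedding of $N$ into $M^\omega$.

{\rm (2)} $d_{M_n(M)}(\mu,\nu)\le d_{M_n(N)}(\mu,\nu)$ for all $n$ and all probability
measures $\mu,\nu$ with support $\D$.

{\rm (3)} $d_{M_n(M^\omega)}(\mu,\nu)\le d_{M_n(N)}(\mu,\nu)$ for all $n$ and all
rational distributions $\mu,\nu$ on $\C$.
\end{thm}

\begin{proof}
Suppose that (1) holds. Let $\Phi$ and $e$ be as in \ref{DJordan}. Define
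$\Phi_n:M_n(N)\to M_n(M^\omega)$ by
$$
\Phi_n\big((a_{ij})_{i,j}\big)=\big(e\Phi(a_{ij})+(1-e)\Phi(a_{ji})\big)_{i,j}.
$$
This is the direct sum of a $*$-homomorphism and a $*$-anti-homomorphism. So it is
contractive, and it preserves normality and continuous functional calculus. The state
$\tau\circ\Phi_n$ is tracial, hence equal to $\tau$. Therefore $\Phi_n$ preserves
distributions, and $d_{M_n(M^\omega)}\le d_{M_n(N)}$ on all pairs of measures. This
gives (3). By \ref{Cconvex}, it also gives (2).

Next we show that each of (2) and (3) implies ($*$). For (3), take approximate
minimizers over $M^\omega$ and pass to the ultrapower. Assume (2), and let $x,y$ be as
in ($*$). Choose $\rho>0$ such that $\rho x$ and $\rho y$ are contractions. Apply
\ref{Llift} to them, with $A=M_n(N)$ and $X=Y=\D$. We get normal elements
$x_k,y_k\in M_n(N)$ whose distributions have support $\D$ and converge to those of
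$\rho x$ and $\rho y$, with $\limsup\|x_k-y_k\|\le\rho$. By (2), there are normal
$x_k',y_k'\in M_n(M)$ with the same distributions as $x_k,y_k$ and with
$\limsup\|x_k'-y_k'\|\le\rho$. Their classes in $M_n(M^\omega)$, divided by $\rho$,
satisfy ($*$).

It remains to deduce (1) from ($*$). Here we follow \cite{Ki}. Choose projections
$p_1=1,p_2,p_3,\dots$ with rational traces which are $\|\cdot\|_2$-dense in the set of
projections of $N$. By \ref{TGram} and a diagonal argument, there are projections
$p_k'\in M^\omega$ such that
$$
\tau(p_k'p_l')=\tau(p_kp_l)\quad\text{for all }k,l .
$$
So $p_k\mapsto p_k'$ extends to a linear isometry $\Phi:L^2(N)\to L^2(M^\omega)$, and
$\Phi(1)=1$. The projections of a factor form a closed subset of $L^2$. Hence $\Phi$
maps projections to projections. It preserves their orthogonality, since $pq=0$ if and
only if $\tau(pq)=0$. Consequently, if $a\in N$ is self-adjoint with finite spectrum,
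then $\Phi(a)$ is self-adjoint, $\|\Phi(a)\|\le\|a\|$ and $\Phi(a^2)=\Phi(a)^2$. Such
elements are norm dense in the self-adjoint part of $N$. So the restriction of $\Phi$
to $N$ is a Jordan embedding.
\end{proof}

\begin{cor}\label{CMcDuff}
Let $M$ and $N$ be McDuff factors with separable preduals. Then
$d_M(\mu,\nu)\le d_N(\mu,\nu)$ for all $\mu,\nu$ with support $\D$ if and only if $N$
or $N^{\rm op}$ embeds into $M^\omega$.
\end{cor}

\begin{proof}
A McDuff factor is isomorphic to its matrix algebras and to its non-zero corners. So
the inequality is condition (2) of \ref{MT}, and every non-zero corner of $M^\omega$
is isomorphic to $M^\omega$. In \ref{DJordan}, one of $e$ and $1-e$ is non-zero. Hence
a Jordan embedding yields an embedding of $N$ or of $N^{\rm op}$. The converse is
clear.
\end{proof}

\begin{cor}\label{CCEP}
A ${\rm II}_1$ factor $N$ with separable predual embeds into $\mathcal R^\omega$ if and
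only if
$$
d_{M_n(N)}(\mu,\nu)=d_{\mathcal R}(\mu,\nu)
$$
for all $n$ and all $\mu,\nu$ with support $\D$. If $N$ does not embed, then
$d_{M_n(N)}(\mu,\nu)<d_{\mathcal R}(\mu,\nu)$ for some $n$ and some rational
distributions $\mu,\nu$.
\end{cor}

\begin{proof}
Since $\mathcal R\subset M_n(N)$, we always have $d_{M_n(N)}\le d_{\mathcal R}$. The
factor $\mathcal R$ is McDuff and is isomorphic to its opposite. So, as in the last
proof, $N$ has a Jordan embedding into $\mathcal R^\omega$ exactly when it has an
embedding. Apply \ref{MT} with $M=\mathcal R$. For the last assertion use (3) and the
inequality $d_{M_n(\mathcal R^\omega)}\le d_{\mathcal R}$.
\end{proof}

\section{Simple \CA s with the same $K$-theory}

\begin{thm}\label{Tsame}
There are \CA s $A,B\in\CC$ and a unital inclusion $B\subset A$ with the following
properties.

{\rm (1)} $B$ is an AF-algebra, $K_1(A)=0$, and the inclusion induces isomorphisms of
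the ordered $K_0$-groups and of the Cuntz semigroups.

{\rm (2)} There are normal elements $x,y$ in a unital matrix subalgebra of $B$ such that
$\dist(\U(x),\U(y))$ is strictly smaller in $A$ than in $B$.

\noindent
In particular, $D_c(x,y)$ has the same value in $A$ and in $B$, but the distance does
not.
\end{thm}

\begin{proof}
By \cite{JNVWY}, there is a factor $N$ with separable predual which does not embed into
$\mathcal R^\omega$. Take $n$ and rational $\mu,\nu$ as in \ref{CCEP}. Let $k$ be a common
denominator of the weights. Choose a unital copy of $M_k$ in $M_n(N)$, and diagonal
matrices $x,y\in M_k$ with distributions $\mu,\nu$. By \ref{Rfacts}(a), there is a
unitary $u\in M_n(N)$ with
$$
\|u^*xu-y\|<d_{\mathcal R}(\mu,\nu).
$$
Let $A\subset M_n(N)$ be given by \ref{Lsep} and contain $M_k$ and $u$.

The group $K_0(A)$ is a countable subgroup of $\R$ containing $\mathbb Q$. So it is the
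ordered $K_0$-group of a unital simple AF-algebra $B$ with a unique trace. Since $A$ has
stable rank one, the identification of the $K_0$-groups lifts to a unital embedding
$B\subset A$. Any two unital copies of $M_k$ in $A$ are conjugate, so we may assume that
$B$ contains the chosen one. Both algebras have real rank zero and stable rank one. Their
Cuntz semigroups are therefore determined by their semigroups of projections, and (1)
follows.

The algebra $B$ generates $\mathcal R$ in its tracial representation. So the distance in
$B$ is at least $d_{\mathcal R}(\mu,\nu)$. The distance in $A$ is at most $\|u^*xu-y\|$.
This proves (2).
\end{proof}

\begin{rem}
Theorems \ref{Tconvex} and \ref{MT} identify the invariant that is missing in
\ref{Tsame}. For $A\in\CC$ and $M=\pi_\tau(A)''$, the distances between orbits of normal
elements with convex spectra, in all the algebras $M_n(A)$, depend only on the spectral
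measures and on the class of factors which Jordan embed into $M^\omega$. That class can
in turn be recovered from the functions $d_{M_n(M)}$.

We have not treated algebras with several traces. For spectra which are not convex, we do
not know whether $d_M=d_{M^\omega}$; this is why \ref{MT}(3) is stated with the
ultrapower. The matrices in \ref{Tsame} are not explicit.
\end{rem}

\end{document}
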